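# A short proof of the generation theorem for flows on metric graphs with general boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Engel and Kramar Fijavž proved that a first-order system on finitely many intervals and half-lines, with boundary conditions given by arbitrary finite measures, generates a $C_0$-semigroup on $L^p$, $1\le p<\infty$, provided that an associated input-output map is invertible. Their proof uses boundary control systems and the Weiss–Staffans perturbation theorem. We prove the full theorem with one explicit weight, one integration by parts and the Lumer–Phillips theorem. The proof also shows that the semigroup is quasi-contractive in a weighted $L^p$ norm. We show that this stronger conclusion is equivalent to their hypothesis.

## 1. The theorem

We write the setting of [EK, Assumption 2.1] in components. Fix $1\le p<\infty$. There are $\ell$ external edges $\Omega_j=[0,\infty)$ and $m$ internal edges $\Omega_j=[0,1]$. Put
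$$
X=\prod_j L^p(\Omega_j),\qquad W=\prod_j W^{1,p}(\Omega_j)\ \subset\ \mathcal C=\prod_j C_0(\Omega_j),
$$
where $C_0([0,1])$ means $C([0,1])$. Functions are complex valued, and $|\cdot|$ denotes the $\ell^p$ norm on $\mathbb C^{\ell+m}$ and its subspaces. The data are as follows.

* Each velocity $\lambda_j:\Omega_j\to\mathbb R$ is measurable and of constant sign, with $0<\alpha\le|\lambda_j|\le\beta<\infty$. We write $\lambda=\operatorname{diag}(\lambda_j)$.
* The matrix functions $q^e:[0,\infty)\to GL_\ell(\mathbb C)$ and $q^i:[0,1]\to GL_m(\mathbb C)$ are Lipschitz and bounded, with bounded inverses. We write $q=\operatorname{diag}(q^e,q^i)$.
* The set $J$ consists of all internal edges and the external edges with $\lambda_j<0$. These are the edges with an inflow endpoint. The coordinate subspace $\mathbb C^J$ is the boundary space $\partial X$ of [EK].
* The boundary operator $\Phi:\mathcal C\to\mathbb C^J$ is any bounded linear map.

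The operator to be studied is
$$
Gf=q\lambda q^{-1}f',\qquad D(G)=\{f\in W:\Phi f=0\}.
$$

For $j\in J$, the travel time from the inflow endpoint to $s$ is
$$
\tau_j(s)=\int_0^s\frac{dr}{|\lambda_j(r)|}\quad\text{if }\lambda_j<0,\qquad
\tau_j(s)=\int_s^1\frac{dr}{\lambda_j(r)}\quad\text{if }\lambda_j>0.
$$
For $u\in W^{1,p}_0([0,T],\mathbb C^J)$, extended by zero, define the *input-output map* by
$$
(\mathcal R_Tu)(t)=\Phi(qU_t)\quad(0\le t\le T),\qquad
(U_t)_j(s)=\begin{cases}u_j(t-\tau_j(s)),&j\in J,\\ 0,&j\notin J.\end{cases}
$$
This is the operator of [EK, Lemma 2.3] with its changes of variables written out. The only difference is that [EK] replaces $u_j$ by $-u_j$ on internal edges with $\lambda_j<0$, which affects neither invertibility nor lower bounds.

The main theorem of Engel and Kramar Fijavž [EK, Theorem 2.4] says that $G$ generates a $C_0$-semigroup if, for some $T>0$, the bounded extension of $\mathcal R_T$ to $L^p([0,T],\mathbb C^J)$ is invertible. An invertible operator is bounded below, so their theorem is contained in the following one.

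**Theorem.** *Suppose that there are $T,\kappa>0$ such that*
$$
\|\mathcal R_Tu\|_p\ge\kappa\|u\|_p\qquad\text{for all }u\in W_0^{1,p}([0,T],\mathbb C^J).\tag{1}
$$
*Then $G$ generates a $C_0$-semigroup on $X$. Moreover, there are $\gamma\in\mathbb R$ and measurable weights $\rho_j$, bounded above and below by positive constants, such that*
$$
\|e^{tG}f\|_\rho\le e^{\gamma t}\|f\|_\rho\quad(t\ge0),\qquad\text{where}\quad
\|f\|_\rho^p=\sum_j\int_{\Omega_j}\rho_j\,|(q^{-1}f)_j|^p\,ds.\tag{2}
$$

## 2. Previous work and what is new

**Previous proofs.** The semigroup approach to flows on networks goes back to Kramar and Sikolya [KS]. When the boundary conditions involve only endpoint values, generation theorems were proved in [ZLMV], [JMZ] and [BB] for compact edges, and in [JW] for half-lines. Energy proofs for endpoint conditions in $L^2$ appear in [BC, Appendix A] and [KMN]. These results do not allow general measures in the boundary condition.

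The only proof I know in the full generality of Section 1 is that of [EK]. It rescales the edges to make the velocities constant and introduces auxiliary shift and rotation semigroups. It then solves two boundary control problems and verifies admissibility estimates for the control, observation and input-output maps. Finally it applies the Weiss–Staffans perturbation theorem, in a boundary version derived from [ABE].

**What is new.** The proof below needs no rescaling, auxiliary semigroups, admissibility theory or theorem on unbounded perturbations. It treats all $p$ and all edges in a single computation and uses no result of [EK]. To my knowledge, estimate (2) is new in this generality, as is its equivalence with the hypothesis of [EK] (Section 4).

**Borrowed ideas.** Weighted norms that make a delay operator dissipative go back to Webb [W]. Kappel and Kunisch [KK] used them for neutral equations. Bierkens and van Gaans [BG] built such a weight from the variation of a general delay measure, for retarded equations in Hilbert space with finite delay, taking generation as known. Our weight is of this type. It is chosen to stay bounded on half-lines and to absorb the inflow trace, which the norm does not control.

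The conjugation by $q$ and the role of the matrix $M$ below come from [EK]. Invertibility of $M$ corresponds to the "atomic at zero" condition for neutral equations; see [BHS]. Correcting boundary values by eigenfunctions, as in Step 4, is Greiner's idea [G].

**Tools.** From semigroup theory we use two textbook facts.

* **Lumer–Phillips** [EN, Section II.3]. A densely defined operator $A$ on a Banach space generates a $C_0$-semigroup with $\|e^{tA}\|\le e^{\omega t}$ if and only if $z-A$ is onto for some $z>\omega$ and $\|(z-A)f\|\ge(z-\omega)\|f\|$ for all $z>\omega$ and $f\in D(A)$.
* **Bounded perturbation** [EN, Theorem III.1.3]. If $A$ is such a generator and $B$ is bounded, then $A+B$ is a generator and $\|e^{t(A+B)}\|\le e^{(\omega+\|B\|)t}$.

## 3. Proof of the theorem

### Step 0. Orient the edges along the flow

Multiplication by $q$ is an automorphism of $X$, $W$ and $\mathcal C$, and
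$$
q^{-1}Gq=\lambda\tfrac{d}{ds}+\lambda q^{-1}q'.
$$
The last term is bounded on $X$. Reflect each edge with $\lambda_j>0$, by $s\mapsto1-s$ if it is internal and by $s\mapsto-1-s$ if it is external. The new edges are
$$
I_j=[0,1]\text{ or }[0,\infty)\quad(j\in J),\qquad I_j=(-\infty,-1]\quad(j\notin J).
$$
We keep the names $X,W,\mathcal C,\tau_j,U_t$ for the reflected objects, and write $\Psi$ for $\Phi q$ and $a_j$ for $|\lambda_j|$ in the new coordinates. Then $G$ is similar to a bounded perturbation of
$$
Af=(-a_jf_j')_j,\qquad D(A)=\{f\in W:\Psi f=0\}.
$$
Also $\tau_j(s)=\int_0^s dr/a_j(r)\ge s/\beta$ and $(\mathcal R_Tu)(t)=\Psi U_t$.

Extend each $f_j$ by zero outside $I_j$. Then $f\in\mathcal C$ becomes a function $\mathbb R\to\mathbb C^{\ell+m}$, and $f(0)\in\mathbb C^J$ is the vector of its inflow values. Apply the Riesz representation theorem and split off the atoms at $0$:
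$$
\Psi f=Mf(0)+\sum_j\int_{I_j}f_j\,d\nu_j .\tag{3}
$$
Here $M$ is a square matrix acting on $\mathbb C^J$, and the $\nu_j$ are finite $\mathbb C^J$-valued measures with no atom at $0$. Thus $\nu=\sum_j|\nu_j|$ is a finite positive measure on $\mathbb R$ with
$$
\nu(\{0\})=0,\qquad |\Psi f-Mf(0)|\le\int|f|\,d\nu .\tag{4}
$$

### Step 1. The matrix $M$ is invertible

Let $0<\varepsilon\le T$, and let $u\in W_0^{1,p}([0,T],\mathbb C^J)$ vanish on $[0,T-\varepsilon]$. By (3),
$$
(\mathcal R_Tu)(t)-Mu(t)=\sum_{j\in J}\int_{I_j} u_j(t-\tau_j(s))\,d\nu_j(s).
$$
As a function of $t\in[0,T]$, the integrand has $L^p$ norm at most $\|u\|_p$, and it is zero if $s>\beta\varepsilon$. Minkowski's inequality gives
$$
\|\mathcal R_Tu-Mu\|_p\le\nu([0,\beta\varepsilon])\,\|u\|_p .\tag{5}
$$
Choose $\varepsilon$ with $\nu([0,\beta\varepsilon])<\kappa$. By (1) and (5), $Mu\ne0$ for every such $u\ne0$. Taking $u$ to be a scalar bump function times a vector shows that $M$ is injective, hence invertible.

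This is the only use of (1).

### Step 2. The weight

For $f\in D(A)$, (4) gives $|f(0)|\le\|M^{-1}\|\int|f|\,d\nu$. By Hölder's inequality,
$$
2|f(0)|^p\le\int|f|^p\,d\mu,\qquad\text{where }\ \mu=2\|M^{-1}\|^p\,\nu(\mathbb R)^{p-1}\,\nu .\tag{6}
$$
Choose $\delta>0$ with $\mu((0,\delta])\le1$, put $K=\mu(\mathbb R)/\delta$, and define
$$
w(s)=\begin{cases}2+K\min(s,\delta)-\mu((0,s]),&s\ge0,\\[2pt] 2+\mu((s,0]),&s<0.\end{cases}
$$
The choice of $\delta$ gives $w\ge1$ on $[0,\delta]$. Elsewhere $w\ge2$, because $K\delta=\mu(\mathbb R)$. So $w$ is right-continuous and of bounded variation, and
$$
1\le w\le2+\mu(\mathbb R),\qquad w(0)=2,\qquad dw\le K\,ds-d\mu .\tag{7}
$$
We give $X$ the equivalent norm
$$
\|f\|_*^p=\sum_j\int_{I_j}|f_j|^p\,\frac{w}{a_j}\,ds .
$$

### Step 3. Dissipativity

Let $f\in D(A)$ and $g_j=|f_j|^p$. Then $g_j\in W^{1,1}(I_j)$, and almost everywhere
$$
g_j'=p|f_j|^{p-1}\operatorname{Re}\bigl(\overline{\operatorname{sgn}f_j}\,f_j'\bigr).
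$$
This includes $p=1$, with $\operatorname{sgn}0=0$.

Integrate $-wg_j'$ by parts over $I_j$. A finite left endpoint is $0$ and contributes $2g_j(0)$. A finite right endpoint contributes a nonpositive term. Infinite ends contribute nothing, since $w$ is bounded and $g_j\to0$ there. Summing over $j$ and using (7) and then (6), we obtain
$$
-\sum_j\int_{I_j}w\,g_j'\,ds\ \le\ 2|f(0)|^p-\int|f|^p\,d\mu+K\int|f|^p\,ds\ \le\ K\beta\,\|f\|_*^p .\tag{8}
$$

Now let $z>0$ and $y=(z-A)f$, so that $zf_j+a_jf_j'=y_j$. The formula for $g_j'$ gives
$$
pz\,g_j+a_jg_j'\le p|f_j|^{p-1}|y_j| .
$$
Multiply by $w/a_j$, integrate, and sum over $j$. By (8) and Hölder's inequality,
$$
(pz-K\beta)\|f\|_*^p\le p\|f\|_*^{p-1}\|y\|_* .
$$
With $\omega=K\beta/p$, this yields
$$
\|(z-A)f\|_*\ge(z-\omega)\|f\|_* .\tag{9}
$$

### Step 4. Dense domain and range

For $z>0$ and $x\in\mathbb C^J$, let $E_zx\in W$ have components $x_je^{-z\tau_j}$ for $j\in J$ and $0$ otherwise. These components solve $zf_j+a_jf_j'=0$. We have $(E_zx)(0)=x$ and $|(E_zx)(s)|\le e^{-zs/\beta}|x|$ for $s\ge0$, while $E_zx$ vanishes for $s<0$. By (4) and dominated convergence,
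$$
\Psi E_z\to M\qquad\text{and}\qquad\|E_z\|_{\mathbb C^J\to X}\to0\qquad(z\to\infty).
$$
Hence $\Psi E_z$ is invertible for large $z$, and
$$
P_zf=f-E_z(\Psi E_z)^{-1}\Psi f
$$
maps $W$ into $D(A)$. For each $f\in W$ we have $P_zf\to f$ in $X$ as $z\to\infty$. Since $W$ is dense in $X$, so is $D(A)$.

Fix a large $z>\omega$. Given $y\in X$, put
$$
f_j(s)=\int_{\inf I_j}^s\exp\Bigl(-z\int_r^s\frac{d\sigma}{a_j(\sigma)}\Bigr)\frac{y_j(r)}{a_j(r)}\,dr .
$$
The kernel is at most $\alpha^{-1}e^{-z(s-r)/\beta}$, so $f\in X$ by Young's inequality. Also $zf_j+a_jf_j'=y_j$, so $f\in W$. Therefore $(z-A)P_zf=y$, and $z-A$ is onto.

By (9) and the Lumer–Phillips theorem, $A$ generates a $C_0$-semigroup with $\|e^{tA}\|_*\le e^{\omega t}$. Adding back the bounded term and undoing the similarity of Step 0 shows that $G$ is a generator. Estimate (2) holds with $\rho_j$ equal to $w/a_j$ in the original coordinates. $\qquad\blacksquare$

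**Remark.** Up to the signs of some columns, $M$ is the matrix $\mathcal R_0$ of [EK]. So Steps 0 and 2–4 prove the matrix criterion [EK, Corollary 2.16] directly, without the input-output map.

## 4. The weighted estimate characterizes the hypothesis

This section is not needed for the theorem. It shows that a weight as in (2) exists exactly when the hypothesis of [EK] holds.

**Proposition.** *The following are equivalent.*

(a) *For some $T>0$, $\mathcal R_T$ extends to a bounded invertible operator on $L^p([0,T],\mathbb C^J)$.*

(b) *The matrix $M$ is invertible.*

(c) *$G$ generates a $C_0$-semigroup satisfying (2) for some $\gamma$ and some measurable weights bounded above and below by positive constants.*

The equivalence of (a) and (b) is [EK, Lemma 2.14].

*Proof.* Section 3 proves (a)⇒(b)⇒(c). Estimate (5), with $\varepsilon=T$ small, and a Neumann series give (b)⇒(a).

Assume (c). We work in the coordinates of Step 0, where $\|f\|_\rho^p=\sum_j\int_{I_j}\rho_j|f_j|^p\,ds$. By bounded perturbation and Lumer–Phillips, there is $\omega\ge0$ such that
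$$
(1-\omega t)\|f\|_\rho\le\|f-tAf\|_\rho
$$
for $f\in D(A)$ and small $t>0$. Take $p$-th powers and differentiate at $t=0^+$ by dominated convergence. For $p=1$, use that $f_j'=0$ almost everywhere on $\{f_j=0\}$. The result is
$$
Q(f):=-\sum_j\int_{I_j}\rho_ja_j\,(|f_j|^p)'\,ds\le p\omega\|f\|_\rho^p\qquad(f\in D(A)).\tag{10}
$$

Suppose that $Mx=0$ with $|x|=1$. Let $\zeta$ be a nonincreasing Lipschitz function equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $0<\varepsilon<1$, define $h_\varepsilon\in W$ by $h_\varepsilon(s)=\zeta(s/\varepsilon)x$ for $s\ge0$ and $h_\varepsilon(s)=0$ for $s<0$. As $\varepsilon\to0$, we have $h_\varepsilon\to0$ in $X$, and $\Psi h_\varepsilon\to0$ by (4). On the other hand, monotonicity of $\zeta$ gives
$$
Q(h_\varepsilon)\ge c:=\alpha\min_j\inf\rho_j>0 .
$$

Let $V$ be the space of elements of $W$ that vanish near $0$. The space $Y=\Psi(V)$ is finite-dimensional, hence closed. Since $h_\varepsilon-h_\eta\in V$,
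$$
\Psi h_\varepsilon=\lim_{\eta\to0}\Psi(h_\varepsilon-h_\eta)\in Y .
$$
Choose a linear right inverse $S:Y\to V$ of $\Psi$ and put $k_\varepsilon=S\Psi h_\varepsilon$. As $Y$ is finite-dimensional, $k_\varepsilon\to0$ in $W$, and all $k_\varepsilon$ vanish on one fixed neighbourhood of $0$. Hölder's inequality gives $Q(k_\varepsilon)\to0$.

The functions $f_\varepsilon=h_\varepsilon-k_\varepsilon$ lie in $D(A)$ and tend to $0$ in $X$. For small $\varepsilon$ the supports of $h_\varepsilon$ and $k_\varepsilon$ are disjoint, so
$$
Q(f_\varepsilon)=Q(h_\varepsilon)+Q(k_\varepsilon)\ge c-o(1).
$$
This contradicts (10). Hence $M$ is invertible. $\qquad\blacksquare$
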